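\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
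\newcommand{\ASp}{\operatorname{ASp}}
\newcommand{\APs}{\operatorname{APs}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Isocategorical groups and their rings of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite groups are isocategorical over a commutative ring $k$ when there is a $k$-linear monoidal equivalence between their categories of representations over $k$. We classify such groups over every commutative ring, extending Galindo's classification over fields, and we determine completely how the answer depends on $k$. For two non-isomorphic groups, the class of rings over which they are isocategorical is empty or is a term of one explicit descending chain. The term is computed by a finite group-theoretical rule, and every term occurs. It follows that isocategorical groups are isomorphic whenever $2$ is not invertible in $k$, and that being isocategorical does not satisfy the local-global principle over number fields.
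\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textbf{1.}\ Let $G$ and $H$ be finite groups. They are \emph{isocategorical} over a commutative ring $k$ if $\Rep_k(G)$ and $\Rep_k(H)$ are equivalent as $k$-linear monoidal categories. We write $\cI(G,H)$ for the class of nonzero commutative rings over which this happens. The purpose of this paper is to compute $\cI(G,H)$ for all $G$ and $H$, and to list the classes that arise in this way.

\textbf{2.}\ Over $\C$ the classification is due to Etingof and Gelaki \cite{EG} and Davydov \cite{Da1}. The groups isocategorical to $G$ are certain twists $G_\omega$, where $N$ is a normal abelian $2$-subgroup of $G$ and $\omega$ is an invariant symplectic form on $\widehat N$. The paper \cite{EG} also treats algebraically closed fields of characteristic prime to $|G|$, and Gelaki \cite{Ge} extended the construction to finite group schemes. Recent work over $\C$ deals with groups of order $64$ \cite{Sa} and with projective Clifford groups \cite{Ga3}.

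The closest earlier work is that of Galindo \cite{Ga1}, who classified isocategorical groups over an arbitrary field $k$. His Theorem 3.9 describes the relevant Galois algebras by \emph{torsor data}, which include an extension $K$ of $k$ and a cohomology class with coefficients in $K^*$. He deduced that groups isocategorical over a formally real field are isocategorical over $\Q$. He also showed that the affine symplectic and pseudo-symplectic groups are isocategorical over $\C$ but not over $\R$. So the relation depends on the field, and one may ask which properties of the field it detects.

\textbf{3.}\ To state the answer we define two families of classes of rings.
\begin{itemize}
\item For $m\ge1$, a ring $k$ belongs to $\cE_m$ if $2\in k^*$ and there is a commutative Galois algebra $B$ over $k$, with group $\langle\sigma\rangle\cong\Z/2^m$, containing an element $i$ with $i^2=-1$ and $\sigma(i)=-i$.
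\item For $n\ge2$, a ring $k$ belongs to $\cC_n$ if $2\in k^*$ and $\zeta^{2^{n-1}}=-1$ for some $\zeta\in k$.
\end{itemize}
Thus $\cE_1$ consists of all rings in which $2$ is invertible. A field of characteristic different from two lies in $\cE_m$ if and only if either it contains $\sqrt{-1}$ or $k(\sqrt{-1})$ is contained in a cyclic extension of $k$ of degree $2^m$. These classes form a chain
\begin{equation}\label{chain}
\cE_1\supsetneq\cE_2\supsetneq\cE_3\supsetneq\cdots\ \supsetneq\ \cC_2\supsetneq\cC_3\supsetneq\cC_4\supsetneq\cdots .
\end{equation}

\begin{teor}\label{main}
Let $G$ and $H$ be non-isomorphic finite groups.
\begin{enumerate}[i)]
\item The class $\cI(G,H)$ is empty or is a term of \eqref{chain}. More precisely, it is the largest of the classes $\cL(N,\omega)$ of Definition \ref{def:level}, where $(N,\omega)$ runs over the symplectic $2$-data of $G$ with $G_\omega\cong H$. It is empty if there is no such datum.
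\item Every term of \eqref{chain} equals $\cI(G,H)$ for some pair of non-isomorphic finite groups.
\end{enumerate}
\end{teor}

The class $\cL(N,\omega)$ is read off from the exponent of $N$ and from one automorphism of $G$ of order at most two. One only has to know whether this automorphism is inner and, if it is, the least order of an element inducing it. There is no hypothesis on $k$. In particular, the order of the groups need not be invertible.

Part i) is deduced from a description of all monoidal equivalences over a connected ring (Theorem \ref{equivalences}), which extends \cite[Theorem 3.9]{Ga1} from fields to rings. Among the consequences are the following.
\begin{itemize}
\item If $2\notin k^*$, then groups isocategorical over $k$ are isomorphic.
\item A field gives the same relation as $\Q$ if and only if $-1$ is not a sum of two squares in it. Such groups are then isocategorical over $\Z[1/2]$.
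\item There are groups which are isocategorical over every completion of $\Q(\sqrt{-14})$ but not over $\Q(\sqrt{-14})$ itself. We determine exactly which pairs satisfy the local-global principle.
\end{itemize}

\textbf{4.}\ The idea of studying the $R$-matrix of an equivalence, the twisted groups $G_\omega$, and the removal of the odd part of $N$ are taken from \cite{EG}; see also \cite{Da1,Da2}. Galois descent for invariant twists, and the role played in it by the center of $G$, appear in the work of Guillot and Kassel \cite{GK}. What we add is that the twisted Hopf algebra defines an \'etale group scheme over a cyclotomic ring, on which the Galois group acts through a single explicit involution. This turns the descent into a cyclic embedding problem.

\textbf{5.}\ Section \ref{sec:prelim} collects preliminaries on Bigalois objects, connected rings and twists. Section \ref{sec:class} contains the classification and the proof of Theorem \ref{main} i). Section \ref{sec:examples} gives the examples that prove Theorem \ref{main} ii). Section \ref{sec:fields} contains the arithmetic consequences.

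\section{Preliminaries}\label{sec:prelim}

Base rings are commutative and nonzero, while Galois algebras may be noncommutative. The category $\Rep_k(G)$ consists of all $k[G]$-modules, with the tensor product over $k$. Its \emph{standard symmetry} is the flip $x\otimes y\mapsto y\otimes x$.

\subsection{Bigalois objects}

Let $L$ be a Hopf algebra which is free of finite rank over $k$. An \emph{$L$-Galois object} is an $L$-comodule algebra $A$, faithfully flat over $k$, with coinvariants $k$ and with bijective canonical map $A\otimes A\to A\otimes L$. If $L$ is the algebra of functions on $G$, we speak of a \emph{$G$-Galois algebra}. The canonical map is then $x\otimes y\mapsto (x\,g(y))_{g\in G}$. A \emph{Bigalois object} is a bicomodule algebra which is Galois on both sides.

\begin{teor}[{Schauenburg \cite[Section 5]{Sch}}]\label{schauenburg}
Let $L$ and $L'$ be $k$-flat Hopf algebras. The assignment $A\mapsto A\,\square_L-$ is a bijection from the isomorphism classes of $(L',L)$-Bigalois objects to the isomorphism classes of $k$-linear monoidal equivalences from left $L$-comodules to left $L'$-comodules.
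\end{teor}

The monoidal structure of $A\,\square_L-$ is given by the product of $A$, and this functor sends the algebra $L$ to $A$. Hence, when $L$ and $L'$ are commutative, the equivalence respects the standard symmetries if and only if $A$ is commutative. In that case $\Spec A$ is a bitorsor under $\Spec L$ and $\Spec L'$.

\subsection{Connected rings}\label{sec:connected}

A ring $k$ is \emph{connected} if its only idempotents are $0$ and $1$. We then fix a geometric point and write $\pi$ for the \'etale fundamental group of $\Spec k$. Finite \'etale $k$-schemes correspond to finite $\pi$-sets \cite[Expos\'e V]{SGA}. All homomorphisms defined on $\pi$ are assumed continuous.

Put $\zeta_e=\exp(2\pi\sqrt{-1}/e)$ and $O_e=\Z[1/e,\zeta_e]\subset\C$. Let $k$ be connected with $e\in k^*$. Since $\Z[1/e][T]/(T^e-1)$ is the product of the rings $\Z[1/e,\zeta_d]$ for $d\mid e$, the group $k^*$ has an element of order $e$ if and only if there is a ring homomorphism $\iota\colon O_e\to k$. Such an $\iota$ maps $\langle\zeta_e\rangle$ bijectively onto the group of $e$-th roots of unity of $k$, because it induces an isomorphism $k[T]/(T^e-1)\cong k^e$.

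If $e$ is even, let $O'_e=O_{2e}=O_e[T]/(T^2-\zeta_e)$. This is a quadratic Galois extension of $O_e$, with automorphism $\tau(\zeta_{2e})=-\zeta_{2e}$. Its base change along $\iota$ corresponds to a character
\[
\chi_e\colon\pi\to\Z/2 .
\]
If $e$ is odd, let $O'_e=O_e$, $\tau=\id$ and $\chi_e=0$. Note that $\chi_2$ is the character of $k[T]/(T^2+1)$. Therefore a connected ring with $2\in k^*$ lies in $\cE_m$ if and only if $\chi_2$ lifts to a homomorphism $\pi\to\Z/2^m$.

Call a class of rings \emph{finitary} if
\begin{enumerate}[(a)]
\item it contains $k'$ whenever it contains $k$ and there is a homomorphism $k\to k'$,
\item it is closed under finite products,
\item each member has a finitely generated subring which is a member.
\end{enumerate}

\begin{lem}\label{finitary}
The classes $\cI(G,H)$, $\cE_m$ and $\cC_n$ are finitary. Two finitary classes with the same connected members are equal.
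\end{lem}

\begin{proof}
The case of $\cC_n$ is clear. Let $A$ be a $G$-Galois algebra over $k$. Choose $x_j,y_j\in A$ with $\sum_jx_j\,g(y_j)=\delta_{g,1}$. Then $a=\sum_jx_j\sum_gg(y_ja)$ for all $a\in A$, so $A$ is finitely generated and projective over $k$. As $A$ is also faithful, the unit $k\to A$ has a $k$-linear retraction.

Conversely, let $A$ be a $G$-algebra which is finitely generated projective, whose unit has a retraction, and whose canonical map is bijective. Then $A$ is Galois. Indeed, an invariant element $a$ satisfies $1\otimes a=a\otimes1$, and applying the retraction gives $a\in k$.

So a Galois or Bigalois algebra is described by finitely many matrices over $k$ subject to polynomial identities. The matrices represent a projector, the structure maps, the retraction and the inverses of the canonical maps. Such a description is stable under base change and finite products, and it descends to the subring generated by the entries. Together with Theorem \ref{schauenburg}, this proves the first assertion.

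A finitely generated ring is a finite product of connected rings. Hence (a)--(c) show that a finitary class is determined by its connected members.
\end{proof}

\begin{lem}\label{strict}
The inclusions \eqref{chain} hold and are strict.
\end{lem}

\begin{proof}
Taking the invariants of $\sigma^{2^m}$ gives $\cE_{m+1}\subset\cE_m$. The split algebra $k^{2^m}$ with $i=(\zeta,-\zeta,\dots,\zeta,-\zeta)$ gives $\cC_2\subset\cE_m$. Clearly $\cC_{n+1}\subset\cC_n$, and $\Q(\zeta_{2^n})$ separates these two classes.

Let $B$ be the coordinate ring of $\SL_2$ over $\C$ and let $r\in\SL_2(\R)$ have order $2^m$. Put $(\sigma f)(x)=\overline{f(\bar xr)}$. The odd powers of $\sigma$ send $\sqrt{-1}$ to $-\sqrt{-1}$, and the nontrivial even powers are translations without fixed points. So $\langle\sigma\rangle\cong\Z/2^m$ acts with trivial inertia groups, and $B$ is Galois over $k=B^\sigma$. Since $\Spec B$ is connected and simply connected, the fundamental group of $k$ is $\Z/2^m$, and $\chi_2\neq0$. Thus $k\in\cE_m\setminus\cE_{m+1}$.
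\end{proof}

\subsection{Twists supported on normal abelian subgroups}

Let $N$ be a normal abelian subgroup of $G$ of exponent $e$, and let $V=\widehat N=\Hom(N,\C^*)$. The idempotents
\[
p_v=\frac1{|N|}\sum_{x\in N}v(x)^{-1}x\qquad(v\in V)
\]
identify $O_e[N]$ with the algebra of $O_e$-valued functions on $V$. They identify $O_e[N]^{\otimes2}$ with the functions on $V\times V$, and similarly over $O'_e$ and $\C$. Under this identification $N$ is the group of characters of $V$, and $\Delta(z)(u,v)=z(uv)$. Conjugation by $g\in G$ is written $z\mapsto{}^gz$.

For a bicharacter $\beta$ of $V$ and a function $z\colon V\to\C^*$ put
\[
\Alt(\beta)(u,v)=\frac{\beta(u,v)}{\beta(v,u)},\qquad \delta z(u,v)=\frac{z(u)z(v)}{z(uv)} .
\]
A bicharacter $\omega$ is \emph{alternating} if $\omega(v,v)=1$ for all $v$. We use three standard facts. Every alternating bicharacter is $\Alt(\beta)$ for some bicharacter $\beta$. Every symmetric bicharacter has the form $\delta z$. A finite abelian group with a non-degenerate alternating bicharacter is isomorphic to $A\times A$ for some $A$.

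A bicharacter $\beta\in O_e[N]^{\otimes2}$ is a Drinfel'd twist. We denote by $O_e[G]^\beta$ the Hopf algebra $O_e[G]$ with coproduct $\Delta_\beta(a)=\beta\Delta(a)\beta^{-1}$, and by $G(\beta)$ the group of group-like elements of $\C[G]^\beta$. The next lemma is essentially contained in \cite[Section 3]{EG}.

\begin{lem}\label{twist}
Assume that $\Alt(\beta)$ is $G$-invariant, so that $b_g=\beta/{}^g\beta$ is symmetric for all $g\in G$.
\begin{enumerate}[(a)]
\item $G(\beta)=\{zg\mid g\in G,\ \delta z=b_g\}$. This set is a basis of $\C[G]$, and $zg\mapsto gN$ exhibits it as an extension of $G/N$ by $N$.
\item If $c$ is a $G$-invariant bicharacter, then $G(c\beta)=G(\beta)$.
\item If $b=\delta w$ is a symmetric bicharacter, then $G(b\beta)=wG(\beta)w^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Delta_\beta(zg)=\Delta(z)\,b_g\,(g\otimes g)$, so $zg$ is group-like if $\delta z=b_g$. For fixed $g$ the solutions $z$ form a coset of $N$ in $\C[N]^*$. The resulting elements $zg$ form a basis of $\C[N]g$, which depends only on $gN$. Group-like elements are linearly independent, so there are no others. This proves (a).

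Part (b) holds because $c$ commutes with $\Delta(G)$. Part (c) follows from the identity $\Delta_{b\beta}(waw^{-1})=(w\otimes w)\Delta_\beta(a)(w\otimes w)^{-1}$.
\end{proof}

\begin{defin}
A \emph{symplectic datum} of $G$ is a pair $(N,\omega)$, where $N$ is a normal abelian subgroup and $\omega$ is a $G$-invariant non-degenerate alternating bicharacter of $\widehat N$. Its \emph{exponent} is the exponent of $N$. It is a \emph{symplectic $2$-datum} if $N$ is a nontrivial $2$-group.
\end{defin}

For each symplectic datum we choose a bicharacter $\beta$ with $\Alt(\beta)=\omega$ and put $G_\omega=G(\beta)$. By Lemma \ref{twist}(c), the extension $G_\omega$ of $G/N$ by $N$ does not depend on $\beta$ up to isomorphism.

\section{Isocategorical groups over arbitrary commutative rings}\label{sec:class}

Until Theorem \ref{criterion} the ring $k$ is connected. We call $e$ \emph{admissible} if there is a homomorphism $O_e\to k$, and we fix one such homomorphism $\iota_e$ for each admissible $e$.

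\subsection{The symmetry induced by an equivalence}

Evaluating on the regular representation shows that every symmetric braiding of $\Rep_k(G)$ has the form $c_R=\mathrm{flip}\circ R$ for a unique $R\in k[G]\otimes k[G]$. This element commutes with $\Delta(G)$ and satisfies
\begin{equation}\label{triangular}
(\Delta\otimes\id)(R)=R_{13}R_{23},\qquad(\id\otimes\Delta)(R)=R_{13}R_{12},\qquad R_{21}R=1 .
\end{equation}
Over fields, such elements were described in \cite{Da2,EG}. The following argument works over any connected ring.

\begin{prop}\label{Rmatrix}
Let $F\colon\Rep_k(G)\to\Rep_k(H)$ be a $k$-linear monoidal equivalence, and let $c_R$ be the pullback along $F$ of the standard symmetry. Then $R=\iota_e(\omega)$ for a unique symplectic datum $(N,\omega)$ of admissible exponent $e$.
\end{prop}

\begin{proof}
Write $R=\sum_{x\in G}x\otimes f_x$. By the first equation in \eqref{triangular}, the $f_x$ are orthogonal idempotents. Their sum is $(\varepsilon\otimes\id)(R)$, which is invertible, so it equals $1$. The second equation and the cocommutativity of $k[G]$ give
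\begin{equation}\label{deltaf}
\Delta(f_g)(f_x\otimes f_y)=\delta_{g,yx}\,f_x\otimes f_y=\delta_{g,xy}\,f_x\otimes f_y .
\end{equation}
Let $N=\{x\mid f_x\ne0\}$. Since $k$ is connected, the projective module $k[G]f_x$ has constant positive rank for $x\in N$. Hence $f_x\otimes f_y\neq0$ for $x,y\in N$, and \eqref{deltaf} gives $xy=yx\in N$. Thus $N$ is an abelian subgroup. It is normal because $gf_xg^{-1}=f_{gxg^{-1}}$. Moreover
\[
\sum_xf_x\otimes x=R_{21}=R^{-1}=\sum_xx^{-1}\otimes f_x ,
\]
so all the $f_x$ lie in $k[N]$.

The algebra $k[N]$ has rank $|N|$ and is the product of the $|N|$ algebras $k[N]f_x$, each of positive rank. Therefore $k[N]f_x\cong k$ for $x\in N$, and $k[N]\cong k^{|N|}$. In particular the trace form of $k[N]$ is unimodular. Its matrix in the basis $N$ is $|N|$ times a permutation matrix, so $|N|\in k^*$. Let $e$ be the exponent of $N$. Since $N$ embeds in $(k^*)^{|N|}$, the group $k^*$ has an element of order $e$. So $e$ is admissible.

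It follows that $f_x=\iota_e(p_{\lambda(x)})$ for a bijection $\lambda\colon N\to V=\widehat N$, which is a homomorphism by \eqref{deltaf}. Then $R=\iota_e(\omega)$, where $\omega(u,v)=u(\lambda^{-1}(v))$. This is a non-degenerate bicharacter. It is $G$-invariant because $R$ is, and $R_{21}R=1$ gives $\omega(v,v)=\pm1$. The element $R$ determines $N$, and it determines $\omega$ because $\iota_e$ is injective on $\langle\zeta_e\rangle$.

It remains to exclude $\omega(v,v)=-1$. In that case $|N|$ is even, so $2\in k^*$. Let $X=k[G]$. For every $d$, the element $\iota_e(p_v)^{\otimes d}$ of $X^{\otimes d}$ is nonzero, and the braiding of any two adjacent factors acts on it by $-1$. So the intersection of the kernels of the operators $1+\id\otimes c_R\otimes\id$ on $X^{\otimes d}$ is nonzero. Applying $F$, we find a nonzero antisymmetric tensor in $F(X)^{\otimes d}$ for every $d$. But $F(X)$ is a finitely generated projective $k[H]$-module, hence a direct summand of some $k^l$ as a $k$-module. Since $2\in k^*$, there are no nonzero antisymmetric tensors in $(k^l)^{\otimes d}$ for $d>l$. This is a contradiction.
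\end{proof}

\subsection{The Galois action on the twisted group}

Let $(N,\omega)$ be a symplectic datum of exponent $e$, with chosen bicharacter $\beta$. Define $q\in O_e[N]$ by
\[
q(v)=\beta(v,v)^{e/2}\quad\text{if $e$ is even},\qquad q=1\quad\text{if $e$ is odd}.
\]
Then $q^2=1$. Put
\[
\theta(a)=qaq\quad(a\in\C[G]),\qquad \Sigma=\{s\in G\mid sgs^{-1}=\theta(g)\text{ for all }g\in G\}.
\]
The set $\Sigma$ is empty or is a coset of the center $Z(G)$. Its elements centralize $N$, and their squares are central.

\begin{lem}\label{galois}
\begin{enumerate}[(a)]
\item For all $g\in G$ we have $q\,{}^gq\in N$. Hence $\theta$ restricts to automorphisms of $G$ and of $G_\omega$.
\item The set $G_\omega$ is a basis of $O'_e[G]$. If $\tau$ acts on $O'_e[G]$ through the coefficients, then $\tau(x)=\theta(x)$ for all $x\in G_\omega$.
\item $Z(G_\omega)=Z(G)$, and $\Sigma$ is also the set of elements of $G_\omega$ which induce $\theta$ on $G_\omega$ by conjugation.
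\end{enumerate}
\end{lem}

\begin{proof}
For even $e$ we have $(q\,{}^gq)(v)=b_g(v,v)^{e/2}$. This is a character of $V$, since $b_g$ is symmetric and $b_g^e=1$. As $\theta(zg)=(q\,{}^gq)\,zg$, part (a) follows.

If $\delta z=b_g$, then $z(1)=1$, and induction gives $z(v)^j=b_g(v,v)^{j(j-1)/2}z(v^j)$. Taking $j=e$ we obtain
\[
z^e=q\,{}^gq
\]
for both parities of $e$. So the values of $z$ are $e$-th roots of unity if $e$ is odd, and $2e$-th roots of unity if $e$ is even. Thus $z$ is a unit of $O'_e[N]$, and $G_\omega$ is a basis of $O'_e[G]$. For even $e$, the automorphism $\tau$ fixes the $p_v$ and raises $2e$-th roots of unity to the power $e+1$. Hence $\tau(zg)=z^e\,zg=\theta(zg)$. For odd $e$ both maps are the identity.

An element $zg$ of $G_\omega$ centralizes $N$ if and only if $g$ does, and in that case $b_g=1$ and $z\in N$. So $N$ has the same centralizer in $G$ and in $G_\omega$, as a subset of $\C[G]$. All the elements considered in (c) lie in this centralizer. Since both groups span $\C[G]$, part (c) follows.
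\end{proof}

\subsection{Classification of monoidal equivalences}

\begin{defin}
Let $(N,\omega)$ be a symplectic datum of admissible exponent $e$. A \emph{descent map} for it is a homomorphism $\rho\colon\pi\to G$ such that $\rho(\gamma)\in Z(G)$ when $\chi_e(\gamma)=0$ and $\rho(\gamma)\in\Sigma$ when $\chi_e(\gamma)=1$.
\end{defin}

\begin{teor}\label{equivalences}
Let $k$ be a connected ring and let $G$ and $H$ be finite groups. The isomorphism classes of $k$-linear monoidal equivalences $\Rep_k(G)\to\Rep_k(H)$ are in bijection with the quadruples $(N,\omega,\rho,[\varphi])$, where
\begin{enumerate}[i)]
\item $(N,\omega)$ is a symplectic datum of $G$ of admissible exponent,
\item $\rho$ is a descent map for $(N,\omega)$,
\item $[\varphi]$ is an isomorphism $G_\omega\to H$, taken up to inner automorphisms.
\end{enumerate}
\end{teor}

\begin{proof}
Isomorphic equivalences induce the same symmetry on $\Rep_k(G)$. By Proposition \ref{Rmatrix}, it suffices to fix a symplectic datum of admissible exponent $e$, put $R=\iota_e(\omega)$, and classify the symmetric equivalences $(\Rep_k(G),c_R)\to\Rep_k(H)$.

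By Lemma \ref{galois}(b), the Hopf algebra $O_e[G]^\beta$ becomes the group algebra of $G_\omega$ over $O'_e$. So its dual is the coordinate ring of a finite \'etale group scheme over $O_e$. Let $\cG$ be the base change of this group scheme along $\iota_e$. By the same lemma, the $\pi$-group corresponding to $\cG$ is $G_\omega$, with $\gamma\in\pi$ acting by $\theta^{\chi_e(\gamma)}$.

The identity functor, with monoidal structure given by the action of $\beta$, is a monoidal equivalence from $\Rep_k(G)$ to the category of modules over $k\otimes_{O_e}O_e[G]^\beta$, that is, to $\Rep_k(\cG)$. The standard symmetry of the latter pulls back to
\[
\beta^{-1}\circ\mathrm{flip}\circ\beta=\mathrm{flip}\circ\beta_{21}^{-1}\beta=c_R .
\]
We must therefore classify the symmetric equivalences $\Rep_k(\cG)\to\Rep_k(H)$. By Theorem \ref{schauenburg} they correspond to $(\cG,H)$-bitorsors. These are the finite $\pi$-sets $P$ with commuting simply transitive actions of $G_\omega$ on the left and of $H$ on the right, such that
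\begin{equation}\label{bitorsor}
\gamma(xph)=\theta^{\chi_e(\gamma)}(x)\,\gamma(p)\,h\qquad(\gamma\in\pi,\ x\in G_\omega,\ p\in P,\ h\in H).
\end{equation}

Every permutation of $P$ commuting with $H$ is the action of a unique element of $G_\omega$. So $\pi$ acts by $\gamma(p)=\rho(\gamma)p$ for a unique homomorphism $\rho\colon\pi\to G_\omega$. Condition \eqref{bitorsor} then says that conjugation by $\rho(\gamma)$ is $\theta^{\chi_e(\gamma)}$. By Lemma \ref{galois}(c), this means that $\rho$ is a descent map.

Finally, a point $p\in P$ defines an isomorphism $\varphi\colon G_\omega\to H$ by $xp=p\varphi(x)$. The class $[\varphi]$ does not depend on $p$, and it is a complete invariant of $P$ as a set with its two actions. An isomorphism of such sets is $\pi$-equivariant if and only if the two homomorphisms $\rho$ coincide. Every pair $(\rho,[\varphi])$ occurs, as one sees by taking $P=G_\omega$.
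\end{proof}

\begin{obs}
Let $k$ be a field. A $G$-Galois algebra $A$ is Bigalois with respect to $\Aut_G(A)$ exactly when $|\Aut_G(A)|=|G|$ \cite[Section 2.2]{Ga1}. Forgetting the identification of $\Aut_G(A)$ with $H$ amounts to forgetting $[\varphi]$. So these algebras, which are the subject of \cite[Theorem 3.9]{Ga1}, are parametrized without repetition by the triples $(N,\omega,\rho)$.

For $N=1$ the triple is just a homomorphism $\pi\to Z(G)$. Accordingly, the definition of a torsor datum in the arXiv version of \cite{Ga1} has to be read as including the condition that $S/N$ be central in $G/N$. For example, take $G=S_3$, $S=A_3$, $N=1$ and $K$ a cyclic cubic extension. The induced algebra then has only three equivariant automorphisms.
\end{obs}

\subsection{Existence of descent maps}

\begin{defin}\label{def:level}
Let $(N,\omega)$ be a symplectic $2$-datum of exponent $2^n$. If $\Sigma\ne\emptyset$, let $m\ge1$ be the least integer such that $s^{2^m}=1$ for some $s\in\Sigma$. Define
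\[
\cL(N,\omega)=\begin{cases}
\cC_{n+1}&\text{if }\Sigma=\emptyset,\\
\cC_n&\text{if }\Sigma\neq\emptyset\text{ and }n\ge2,\\
\cE_m&\text{if }\Sigma\neq\emptyset\text{ and }n=1.
\end{cases}
\]
\end{defin}

The integer $m$ exists because odd powers of elements of $\Sigma$ lie in $\Sigma$. The class does not depend on $\beta$. Indeed, multiplying $\beta$ by a symmetric bicharacter multiplies $q$ by an element $x\in N$ with $x^2=1$. This replaces $\Sigma$ by $x\Sigma$, and $x$ commutes with $\Sigma$.

\begin{lem}\label{lifting}
Let $(N,\omega)$ be a symplectic $2$-datum of exponent $e=2^n$, and let $k$ be connected. Then $k\in\cL(N,\omega)$ if and only if $e$ is admissible and a descent map exists.
\end{lem}

\begin{proof}
Membership in $\cL(N,\omega)$ implies that $e$ is admissible, so we may assume this.

If $\Sigma=\emptyset$, a descent map exists if and only if $\chi_e=0$. This means that $\iota_e(\zeta_e)$ is a square in $k$, which is equivalent to $k\in\cC_{n+1}$.

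Let $\Sigma\ne\emptyset$. We claim that a descent map exists if and only if $\chi_e$ lifts to $\Z/2^m$. If $\Sigma=Z(G)$, then $m=1$ and both conditions hold. Otherwise $D=Z(G)\cup\Sigma$ is an abelian group. Let $\epsilon\colon D\to\Z/2$ be the character with kernel $Z(G)$. The descent maps are the lifts of $\chi_e$ along $\epsilon$.

An element of $\Sigma$ of order $2^m$ gives a homomorphism $\Z/2^m\to D$ compatible with the maps to $\Z/2$. In the other direction, write $D$ as a product of cyclic groups of prime power order. Each factor on which $\epsilon$ is nontrivial has order $2^j$ with $j\geq m$, by the minimality of $m$. Sending the generators of these factors to $1$, and the other factors to $0$, gives a homomorphism $D\to\Z/2^m$ compatible with the maps to $\Z/2$. The claim follows.

For $n=1$ the claim gives the condition $k\in\cE_m$. For $n\ge2$, admissibility is the condition $k\in\cC_n$, and we must show that the lift always exists. Let $\kappa\colon\pi\to\Z_2^*$ be the $2$-adic cyclotomic character. It takes values in $1+2^n\Z_2$, and $\chi_e$ is its reduction modulo $1+2^{n+1}\Z_2$. Since $n\ge2$, the group $1+2^n\Z_2$ is isomorphic to $\Z_2$, and $1+2^{n+1}\Z_2$ is its subgroup of index two. So $\chi_e$ lifts to $\Z_2$, and hence to $\Z/2^m$.
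\end{proof}

We can now prove Theorem \ref{main} i).

\begin{teor}\label{criterion}
Let $k$ be any nonzero commutative ring. Two non-isomorphic finite groups $G$ and $H$ are isocategorical over $k$ if and only if $G$ has a symplectic $2$-datum $(N,\omega)$ with $G_\omega\cong H$ and $k\in\cL(N,\omega)$.
\end{teor}

\begin{proof}
There are finitely many data, and their classes lie in the chain \eqref{chain}. So the rings satisfying the stated condition form either a term of \eqref{chain} or the empty class. By Lemma \ref{finitary} we may assume that $k$ is connected. Sufficiency now follows from Lemma \ref{lifting} and Theorem \ref{equivalences}.

Conversely, suppose that $G$ and $H$ are isocategorical over $k$. By Theorem \ref{equivalences} there is a symplectic datum $(N,\omega)$ of admissible exponent $e$, with a descent map and with $G_\omega\cong H$. Write $N=N_2\times N'$, where $N_2$ is a $2$-group of exponent $e_2$ and $N'$ has odd exponent $e'$. Then $\omega=\omega_2\omega'$ accordingly.

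Theorem \ref{equivalences} holds for any choice of $\beta$. We choose $\beta=\beta_2\beta'$ with $\Alt(\beta_2)=\omega_2$ and $\beta'=(\omega')^{(e'+1)/2}$. The bicharacter $\beta'$ is $G$-invariant, so $G_\omega=G_{\omega_2}$ by Lemma \ref{twist}(b). In particular $N_2\ne1$, because $H\not\cong G$.

Since $\beta'(v,v)=1$ and $e'$ is odd, the data $(N,\omega)$ and $(N_2,\omega_2)$ have the same element $q$, and hence the same set $\Sigma$. If we take for $\iota_{e_2}$ the restriction of $\iota_e$, then also $\chi_{e_2}=\chi_e$. So $(N_2,\omega_2)$ has a descent map, and $k\in\cL(N_2,\omega_2)$ by Lemma \ref{lifting}.
\end{proof}

\begin{corol}\label{consequences}
Let $G$ and $H$ be finite groups.
\begin{enumerate}[(a)]
\item If they are isocategorical over a ring in which $2$ is not invertible, then they are isomorphic.
\item If they are isocategorical over some ring, then they are isocategorical over $\Z[1/2,\zeta_{2e}]$, where $e$ is the largest exponent of a normal abelian $2$-subgroup of $G$.
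\item They are isocategorical over an algebraically closed field of odd characteristic $p$ if and only if they are isocategorical over $\C$, whether or not $p$ divides $|G|$.
\end{enumerate}
\end{corol}

\begin{proof}
For a symplectic $2$-datum of exponent $2^n$ we have $\cC_{n+1}\subset\cL(N,\omega)\subset\cE_1$. The fields in (c) belong to every term of \eqref{chain}.
\end{proof}

\section{Examples of non-isomorphic isocategorical groups}\label{sec:examples}

Propositions \ref{exE} and \ref{exC} below realize every term of \eqref{chain}, and so prove Theorem \ref{main} ii).

\subsection{Extensions of the affine symplectic group}

Let $V$ be an $\F_2$-vector space of dimension $2r\ge6$ with a non-degenerate alternating bicharacter $\omega$. Put $N=\widehat V$ and $Q=\Sp(V,\omega)$. The group $Q$ is simple and non-abelian. It acts transitively on the nontrivial elements of $V$, and $V$ is an absolutely irreducible $Q$-module. In particular $\omega$ is the only nontrivial $Q$-invariant bicharacter of $V$.

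The pair $(N,\omega)$ is a symplectic $2$-datum of $\ASp(V)=N\rtimes Q$, and the twisted group is the affine pseudo-symplectic group $\APs(V)$. We use the fact that the extension
\begin{equation}\label{APs}
1\to N\to\APs(V)\to Q\to1
\end{equation}
does not split for $r\ge3$; see \cite[Theorem 1.2 and Section 4]{EG} and \cite{Gr}.

Let $\theta$ be the automorphism of $\ASp(V)$ given by Lemma \ref{galois}(a). For $m\ge1$ define
\[
G_m=\ASp(V)\rtimes\langle s\rangle,
\]
where $s$ has order $2^m$ and acts by $\theta$. Then $(N,\omega)$ is also a symplectic $2$-datum of $G_m$. Put $H_m=(G_m)_\omega$.

\begin{prop}\label{exE}
The groups $G_m$ and $H_m$ are not isomorphic, and $\cI(G_m,H_m)=\cE_m$. Moreover $\cI(\ASp(V),\APs(V))=\cC_2$.
\end{prop}

\begin{proof}
The group $H_m$ contains $\APs(V)$ as a normal subgroup with cyclic quotient. If $H_m\cong G_m$, then $H_m$ contains a copy of $Q$. Being perfect, this copy lies in $\APs(V)$. Being simple and non-abelian, it meets $N$ trivially. It therefore splits \eqref{APs}, which is impossible. For the same reason $\APs(V)\not\cong\ASp(V)$.

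Next we show that $(N,\omega)$ is the only symplectic $2$-datum of $G_m$. The automorphism $\theta$ is trivial on $N$ and on $\ASp(V)/N$. So $S=N\times\langle s\rangle$ is normal in $G_m$ with quotient $Q$, and it contains every normal $2$-subgroup. Let $(N',\omega')$ be a symplectic $2$-datum. Then $N'\subset S$, and $N'$ has positive even rank. By irreducibility, $N'\cap N$ is $1$ or $N$. In the first case $N'$ would be cyclic. In the second case $N'=N\times\langle s^j\rangle$, which has rank $2r+1$ unless $N'=N$. Hence $N'=N$ and $\omega'=\omega$. The same argument applies to $\ASp(V)$.

The automorphism $\theta$ of $\ASp(V)$ is not inner. Indeed, an element $x$ inducing it centralizes $N$, so $x\in N$. Then $q'=qx$ is a $Q$-invariant function $V\to\{\pm1\}$ satisfying
\[
q'(uv)=q'(u)q'(v)\omega(u,v).
\]
By transitivity $q'$ is constant on the nontrivial elements. Hence $\omega(u,v)$ takes the same value for all distinct nontrivial $u$ and $v$, which is false. So $\Sigma=\emptyset$ for $\ASp(V)$, and Theorem \ref{criterion} gives the class $\cC_2$.

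For $G_m$ we have $s\in\Sigma$, since $q$ commutes with $s$. Every element of $\Sigma$ centralizes $N$, and so has the form $xs^j$ with $x\in N$. If $j$ were even, then $x$ would induce $\theta$ on $\ASp(V)$. So $j$ is odd, and $xs^j$ has order $2^m$. Thus $\cL(N,\omega)=\cE_m$, and Theorem \ref{criterion} applies.
\end{proof}

For spaces over $\F_2$, the last assertion sharpens \cite[Proposition 5.4]{Ga1}. The groups $\ASp(V)$ and $\APs(V)$ are isocategorical over $k$ exactly when $k$ contains $1/2$ and $\sqrt{-1}$.

\subsection{Examples requiring higher roots of unity}

Let $e=2^n$ with $n\ge2$, and put $\zeta=\zeta_e$. Let $V=(\Z/e)^2$, written additively, and put $N=\widehat V$ and $Q=\SL_2(\Z/e)$. Let $M=\F_3[Q]$ be the regular module. Define
\[
G=(M\times N)\rtimes Q,\qquad\omega\big((x,y),(x',y')\big)=\zeta^{xy'-x'y}.
\]
The only role of $M$ is to remove unwanted normal $2$-subgroups.

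\begin{prop}\label{exC}
The groups $G$ and $G_\omega$ are not isomorphic, and $\cI(G,G_\omega)=\cC_n$.
\end{prop}

\begin{proof}
A normal $2$-subgroup of $M\rtimes Q$ centralizes $M$, so it is trivial. Hence $N$ is the largest normal $2$-subgroup of both $G$ and $G_\omega$. To see that these groups are not isomorphic, it is enough to show that $N$ has no complement in $G_\omega$. This comes down to the non-splitting of the projective Clifford group \cite{KT,Ga2}, for which we give a short computation.

Take $\beta((x,y),(x',y'))=\zeta^{xy'}$. Let $t,j\in Q$ be the elements with $({}^tz)(x,y)=z(x+y,y)$ and $({}^jz)(v)=z(-v)$. They commute, and $t^e=1$. We have $b_t=\zeta^{-yy'}$ and $b_j=1$. So their lifts to $G_\omega$ are the elements $z_tt$ and $z_jj$ with
\[
z_t(x,y)=\zeta_{2e}^{\,y^2}\zeta^{ax+by},\qquad z_j(x,y)=\zeta^{cx+dy}\qquad(a,b,c,d\in\Z/e).
\]
A complement would provide commuting lifts with $(z_tt)^e=1$. Now $(z_tt)^e$ is the function
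\[
\prod_{l=0}^{e-1}z_t(x+ly,y)=(-1)^{(1+a)y},
\]
so $a$ must be odd. The lifts commute if and only if $z_t/{}^jz_t=z_j/{}^tz_j$, that is, $\zeta^{2ax+2by}=\zeta^{-cy}$ for all $x,y$. This forces $2a=0$ in $\Z/e$, which is impossible for odd $a$ because $e\ge4$.

Let $(N',\omega')$ be a symplectic $2$-datum of $G$ of exponent $e'$. Then $N'\subset N$ and $N'\cong(\Z/e')^2$. Suppose that $e'<e$. Viewed in $\C[N]^{\otimes2}$, the element $\omega'$ is an alternating bicharacter of $V$ of order $e'$. So it equals $\omega^{2l}=\Alt(\omega^l)$ for some $l$. As $\omega^l$ is $G$-invariant, Lemma \ref{twist}(b) and (c) give $G_{\omega'}\cong G$. Therefore every symplectic $2$-datum with $G_{\omega'}\cong G_\omega$ has exponent $e$, and its class is contained in $\cC_n$.

Finally, we compute $\cL(N,\omega)$ using the bicharacter $\beta=\zeta^{xx'+xy'+yy'}$. Then $q(x,y)=(-1)^{x^2+xy+y^2}$ equals $1$ on $2V$ and $-1$ elsewhere. So $q$ is $G$-invariant and $1\in\Sigma$. Thus $\cL(N,\omega)=\cC_n$, and Theorem \ref{criterion} completes the proof.
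\end{proof}

In particular, no number field gives the same relation as $\C$.

\section{Isocategorical groups over fields}\label{sec:fields}

\subsection{The fields in the chain}

The embedding problem defining $\cE_m$ was studied for fields by Arason, Fein, Schacher and Sonn \cite{AFSS}, to whom parts (a) and (b) of the next proposition are due. For number fields see Geyer and Jensen \cite{GJ}. Part (c) comes from the special case of the Grunwald--Wang theorem. We claim no novelty for this proposition, and we prove it in full so that nothing depends on those papers.

\begin{prop}\label{fields}
\begin{enumerate}[(a)]
\item For a field $k$ of characteristic different from two, the following are equivalent: $k\in\cE_2$; $k\in\cE_3$; $-1$ is a sum of two squares in $k$.
\item For every $m\ge3$ there is a field in $\cE_m\setminus\cE_{m+1}$.
\item The field $K=\Q(\sqrt{-14})$ is not in $\cE_4$, but all its completions lie in $\cE_m$ for every $m$.
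\end{enumerate}
\end{prop}

\begin{proof}
(a) We may assume that $i=\sqrt{-1}\notin k$. Put $L=k(i)$. If $k\in\cE_2$, there is a cyclic quartic extension $L(y)$ of $k$, with generator $\sigma$, such that $\sigma^2(y)=-y$. The element $a=y\sigma(y)$ satisfies $\sigma(a)=-a$, so $a=ic$ with $c\in k^*$. The norm of $y^2$ from $L$ to $k$ is $a^2=-c^2$. Hence $-1$ is a norm, that is, a sum of two squares.

For the converse we prove more. Suppose that $w\bar w=-1$ for some $w\in L$. Suppose also that $k$ contains $\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity of order $d=2^{m-1}\ge4$; this is automatic for $m=3$. We show that $k\in\cE_m$. We have $L=k(\zeta)$ and $\bar\zeta=\zeta^{-1}$. Put
\[
a=1+\zeta^{-1},\qquad b=w(1+\zeta)^{d/2}.
\]
Then $\bar a=\zeta a$ and $b\bar b=-(\zeta a^2)^{d/2}=a^d$. So conjugation extends to an automorphism $\sigma$ of $B=L[y]/(y^d-b)$ with $\sigma(y)=a/y$, and $\sigma^2(y)=\zeta y$. By Kummer theory $B$ is Galois over $L$ with group $\langle\sigma^2\rangle$. Hence $B$ is Galois over $k$ with group $\langle\sigma\rangle\cong\Z/2^m$.

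(b) Let $F=\Q(\zeta_{2^{m-1}}+\zeta_{2^{m-1}}^{-1})\subset\R$, and let $k$ be the function field of the conic $C\colon x^2+y^2+z^2=0$ over $F$. By the previous paragraph $k\in\cE_m$. Suppose that $\chi_2$ lifts to a character $\psi$ with values in $\Z/2^{m+1}$. Restrict $\psi$ to the function field of $C_\R$, and let $P_1,\dots,P_l$ be the points of $C_\R$ where it ramifies.

The quotient of $C(\C)$ by complex conjugation is the real projective plane. So the fundamental group of $C_\R\setminus\{P_1,\dots,P_l\}$ is generated by elements $a,x_1,\dots,x_l$ with $a^2=x_1\cdots x_l$. Here $x_j$ generates an inertia group at $P_j$, and $\chi_2(a)=1$, $\chi_2(x_j)=0$. Thus every $\psi(x_j)$ is even, and $\sum_j\psi(x_j)=2\psi(a)\equiv2\pmod4$. It follows that the number of points of $C_\R$ with ramification index $2^m$ is odd.

These are the points lying over the closed points $P$ of $C$ with ramification index $2^m$. The extension is abelian and tamely ramified, so the residue field $F(P)$ of such a point contains $\zeta_{2^m}$. Since $[F(\zeta_{2^m}):F]=4$, the number $[F(P):F]/2$ of points of $C_\R$ over $P$ is even. This is a contradiction.

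(c) By class field theory we regard $\chi_2$ as a character of the id\`ele class group of $K$. Its local components are the Hilbert symbols $(-1,\cdot)_v$. At the places not dividing $2$ they are unramified, and so they lift to every $\Z/2^m$.

There is one place $v_0$ over $2$, and $K_{v_0}=\Q_2(\sqrt2)$ because $-7$ is a square in $\Q_2$. Applying the norm to $\Q_2$, we find
\[
(-1,-1)_{v_0}=(-1,1)_{\Q_2}=1,\qquad(-1,\sqrt2)_{v_0}=(-1,-2)_{\Q_2}=-1 .
\]
Since $K_{v_0}^*\cong\{\pm1\}\times\Z\times\Z_2^2$, the first equality shows that the component at $v_0$ also lifts to every $\Z/2^m$.

For $v\neq v_0$, one of $2$, $-2$, $-1$ is a square in $K_v$. So we can choose $a_v\in K_v$ equal to $\sqrt2$, $\sqrt{-2}$ or $1+\sqrt{-1}$. Put $a_{v_0}=\sqrt2$. The $a_v$ are units at the odd places, so $a=(a_v)$ is an id\`ele. It satisfies $a^8=16\in K^*$ and $\prod_v(-1,a_v)_v=-1$. If $K\in\cE_4$, this product of symbols equals $\psi(a)^8$ for a $\C^*$-valued character $\psi$ of the id\`ele class group. But $\psi(a)^8=\psi(16)=1$, a contradiction.
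\end{proof}

Thus, when \eqref{chain} is restricted to fields, the only coincidence is $\cE_2=\cE_3$.

\subsection{Comparison of fields and the local-global principle}

\begin{corol}
Let $k$ be a field.
\begin{enumerate}[(a)]
\item The same pairs of finite groups are isocategorical over $k$ and over $\Q$ if and only if $-1$ is not a sum of two squares in $k$. All these pairs are isocategorical over $\Z[1/2]$.
\item The same pairs of finite groups are isocategorical over $k$ and over $\C$ if and only if $k$ has a root of unity of order $2^n$ for every $n$.
\end{enumerate}
\end{corol}

\begin{proof}
By Theorem \ref{main}, two rings give the same relation if and only if they belong to the same terms of \eqref{chain}. The rings $\Q$ and $\Z[1/2]$ belong only to $\cE_1$, while $\C$ belongs to all the terms. Now apply Proposition \ref{fields}(a), noting that $-1$ is a square in characteristic two.
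\end{proof}

Part (a) contains Galindo's result on formally real fields \cite[Corollary 3.15]{Ga1}. It also applies to fields such as $\Q_2$ and $\Q(\sqrt{-7})$.

We say that a pair $(G,H)$ satisfies the \emph{local-global principle} if, for every number field $K$, the groups are isocategorical over $K$ as soon as they are isocategorical over all completions of $K$.

\begin{corol}
A pair of finite groups $(G,H)$ fails the local-global principle if and only if $\cI(G,H)=\cE_m$ for some $m\ge4$. In particular, the groups $G_4$ and $H_4$ of Proposition \ref{exE} are isocategorical over every completion of $\Q(\sqrt{-14})$, but not over $\Q(\sqrt{-14})$.
\end{corol}

\begin{proof}
There is nothing to prove if $G\cong H$, or if $\cI(G,H)$ is empty or equal to $\cE_1$. For $\cE_2$ and $\cE_3$ the principle follows from Proposition \ref{fields}(a) and the Hasse--Minkowski theorem. For $\cC_n$ it holds because an extension in which every place splits completely is trivial. For $\cE_m$ with $m\ge4$ it fails by Proposition \ref{fields}(c). By Theorem \ref{main} there are no other cases.
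\end{proof}

\end{document}
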